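\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\esd}{esd}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Qc}{\mathcal{Q}}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{prop}[thm]{\bf Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{\bf Definition}
\newtheorem{rem}[thm]{\bf Remark}
\newtheorem{ex}[thm]{\bf Example}

\title[Stable connectedness of Hilbert schemes]{Stable connectedness of toric and multigraded Hilbert schemes}
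\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that positively multigraded algebras over an infinite field with the
same Hilbert function have presentations with a common monomial initial ideal.
Thus Hartshorne's connectedness theorem, which fails for toric and multigraded
Hilbert schemes, holds after adjoining variables. It also holds equivariantly
after a Veronese embedding. In the toric case the degeneration comes from one
regular subdivision and can be carried out in families. We deduce that the
toric Hilbert scheme in infinitely many variables is an Eilenberg--MacLane
space $K(\Lambda,2)$, and we determine the group $\Lambda$.
\end{abstract}

\maketitle

\section{Introduction}
This paper is about the question which multigraded algebras can be deformed
into each other. For the standard grading the Hilbert function is the only
invariant: Hilbert schemes are connected \cite{HA}, and every homogeneous ideal
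can be deformed to a lexicographic ideal \cite{PA}. For finer gradings this is
false. Santos \cite{SA} constructed disconnected toric Hilbert schemes, and
Cid-Ruiz \cite{CR} found disconnected multigraded Hilbert schemes for the
standard bigrading of $\mathbb{P}^2\times\mathbb{P}^1$. We show that every such
failure is caused by fixing the ambient polynomial ring. Once the generators
may be chosen, a single monomial ideal takes over the role of the lexicographic
ideal. For toric Hilbert schemes we also compute the homotopy groups that remain
when variables are adjoined.

We now state the results. Let $K$ be a field and $G$ a finitely generated
abelian group. A finite subset $A$ of $G$ is {\em positive} if some homomorphism
$G\to\Z$ is positive on $A$. Given such a set and a function $h\colon G\to\N$,
we let $\Ac(h,A)$ be the class of commutative $G$-graded $K$-algebras $R$ that
are generated by elements with degrees in $A$ and satisfy $\dim_K R_g=h(g)$ for
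all $g$. We always assume that this class is not empty.

\begin{thm}\label{main}
Let $K$ be infinite. There are a positively graded polynomial ring $S^*$ and a
monomial ideal $L\subset S^*$, depending only on $h$ and $A$, such that every
$R\in\Ac(h,A)$ has a graded presentation $R\cong S^*/I$ with $\ini_\omega(I)=L$
for some weight $\omega$.
\end{thm}

There is no hypothesis on the dimension, the depth or the nilpotent elements of
$R$. It follows that every positively graded multigraded Hilbert scheme of
Haiman and Sturmfels \cite{HS} falls into one connected component when finitely
many variables are adjoined (Corollary \ref{stable}). It also follows that for a
diagonalizable group, and in characteristic zero for a connected reductive
group, the equivariant Hilbert function is the only deformation invariant of a
polarized scheme, up to taking powers of the polarization
(Corollary \ref{equivariant}).

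Suppose next that $A\subset\Z^{d-1}\times\{1\}$ and that $h$ is the indicator
function of the monoid $\N A$. The members of $\Ac(h,A)$ are the {\em $A$-graded
algebras} of \cite[Chapter 10]{ST}. Their defining ideals form the toric Hilbert
scheme $H_A$ \cite{PS}, and the component containing the toric ideal $I_A$ is
called coherent. Let $cA$ be the set of sums of $c$ elements of $A$.

\begin{thm}\label{toric}
There is $c_0\ge1$ such that for every positive multiple $c$ of $c_0$ there is a
term order $\prec$ on $K[x_a\colon a\in cA]$ with the following property. If $R$
is any $A$-graded algebra and $I$ is a defining ideal of the Veronese subring
$R^{(c)}$, then
$$\ini_\prec(I)=\ini_\prec(I_{cA}).$$
In particular $I$ is joined to the coherent component of $H_{cA}$ by an affine
line.
\end{thm}

The degeneration behind Theorem \ref{toric} involves no choice depending on $R$,
so it can be applied to a whole family at once. Let $K=\C$ and let $h$ take only
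the values $0$ and $1$. Let $H^h_\infty$ be the union of the Hilbert schemes
with Hilbert function $h$, where any finite number of variables is allowed in
each degree.

\begin{thm}\label{homotopy}
The space $H^h_\infty$ is path connected, and $\pi_i(H^h_\infty)=0$ for all
$i\ge1$ with $i\ne2$. The Chern classes of the tautological line bundles
identify $\pi_2(H^h_\infty)$ with the group $\Lambda$ of
Definition \ref{lambda}.
\end{thm}

The elements of $\Lambda$ are piecewise linear functions plus bounded, piecewise
periodic functions. The generalized Baues problem asked for a simple homotopy
type of spaces of subdivisions (see \cite{SA} for its relation to $H_A$), and
Theorem \ref{homotopy} gives a stable answer of this kind for Hilbert schemes.

Several of our tools have a long history. Sturmfels \cite{ST} showed that
regular triangulations describe the radicals of initial ideals of toric ideals.
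Brun and R\"omer \cite{BR} extended this to regular subdivisions of arbitrary
toric complexes and related Veronese subrings to edgewise subdivisions. Their
paper is our starting point: a non-regular subdivision is itself a toric
complex, and it can be refined further by a weight. Both results describe
radicals. The new point here is a weight that also makes the nilpotent part of
the limit independent of the algebra. Degenerations given by convex functions
are basic in Alexeev's work \cite{AL}. That triangulations become connected when
new vertices are allowed is known from Morelli \cite{MO} and W\l odarczyk
\cite{WL}, and the relation between flips and $H_A$ is due to Maclagan and
Thomas \cite{MT}. Cartwright and Sturmfels \cite{CS} found a common generic
initial ideal for one particular family of Hilbert functions. The model for
Theorem \ref{homotopy} is the theorem of Hoyois, Jelisiejew, Nardin, Totaro and
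Yakerson \cite{HJNTY} on the Hilbert scheme of points of infinite affine space.
They contract a finite algebra to a square-zero extension of the ground field.
In positive dimension that limit is not finitely generated, and we use
square-zero extensions of Stanley--Reisner rings instead. Finally,
Section \ref{general} uses the generic initial ideals of Galligo, Bayer and
Stillman (see \cite[Section 15.9]{EI}) and a decomposition by multiplicative
variables in the manner of Janet and Pommaret.

Section \ref{pre} collects standard facts. In Section \ref{fans} we attach a
subadditive function to a fan, and in Section \ref{free} we use it to degenerate
algebras with $h\le1$. Theorem \ref{homotopy} is proved in
Section \ref{infinite} and Theorem \ref{main} in Section \ref{general}.
Section \ref{veronese} treats Veronese subrings and contains the proof of
Theorem \ref{toric}.

\section{Prerequisites}\label{pre}
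We write $G=\Z^d\oplus G_0$ with $G_0$ finite, and $\bar g\in\R^d$ for the image
of $g\in G$. We say that $g$ lies in a cone of $\R^d$ if $\bar g$ does. We fix a
homomorphism $g\mapsto|g|$ to $\Z$ that is positive on $A$. It is then positive
on every $g\ne0$ with $h(g)\ne0$. All variables have degrees with $|g|>0$. By
$S_A$ we denote the polynomial ring with $h(a)$ variables of degree $a$ for each
$a\in A$. Every member of $\Ac(h,A)$ is a quotient of $S_A$.

For a polynomial ring $S$, the scheme $H^h_S$ parametrizes the homogeneous
ideals $I$ such that $S/I$ has Hilbert function $h$. For an integer weight
$\omega$ on the variables, $\ini_\omega(I)$ is spanned by the parts of highest
weight of the elements of $I$. The monomials outside a monomial ideal are called
{\em standard}. We use the following facts.
\begin{enumerate}
\item[(F1)] Only finitely many monomial ideals lie in $H^h_S$ \cite{MA}.
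\item[(F2)] For a suitable finite set $D\subset G$, the map
$I\mapsto(I_g)_{g\in D}$ is a closed embedding of $H^h_S$ into a product of
Grassmannians \cite{HS}.
\item[(F3)] For $I\in H^h_S$ there is a morphism $\mathbb{A}^1\to H^h_S$ with
$1\mapsto I$ and $0\mapsto\ini_\omega(I)$. Away from $0$ it is given by
rescaling the variables \cite[Theorem 15.17]{EI}.
\item[(F4)] If $J=\ini_\prec(I)$ for a term order $\prec$, then
$J=\ini_\lambda(I)$ for an integer weight $\lambda$
\cite[Proposition 1.11]{ST}. Every monomial in $J$ is then congruent modulo $I$
to a linear combination of standard monomials of strictly smaller
$\lambda$-weight.
\end{enumerate}

A {\em weighted basis} of $R\in\Ac(h,A)$ is a homogeneous $K$-basis $\Bc$
containing $1$, together with a function $\omega\colon\Bc\to\Z$ with
$\omega(1)=0$, such that each product $bb'$ is a linear combination of basis
elements of weight at most $\omega(b)+\omega(b')$. This defines a filtration of
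$R$. The associated graded algebra $\gr R$ has the basis $\Bc$, and its product
keeps only the terms of weight exactly $\omega(b)+\omega(b')$.

\begin{lem}\label{basis}
Suppose that $b_1,\dots,b_n\in\Bc\setminus\{1\}$ generate $\gr R$. Then they
generate $R$. If $I$ is the kernel of $K[x_1,\dots,x_n]\to R$, $x_i\mapsto b_i$,
then the kernel of the corresponding map to $\gr R$ is $\ini_\omega(I)$, where
$\omega(x_i)=\omega(b_i)$.
\end{lem}
\begin{proof}
The image in $R$ of a monomial of weight $k$ equals its image in $\gr R$ plus
terms of weight less than $k$. Each $R_g$ has finite dimension, so the first
claim follows by induction on the weight. The same observation shows that
$\ini_\omega(I)$ maps to zero in $\gr R$. The quotient by $\ini_\omega(I)$ and
the algebra $\gr R$ both have Hilbert function $h$, so they are equal.
\end{proof}

\section{Scaled fans}\label{fans}
In this section we construct the weight that drives the toric degeneration.

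\begin{defn}
A {\em scaled fan} is a complete simplicial rational fan $\Sigma$ in $\R^d$,
with set of rays $V$, together with
\begin{enumerate}
\item[(a)] a non-zero vector $w_v\in\Z^d\subseteq G$ on each ray $v\in V$,
\item[(b)] a function $\varphi=\max_\sigma\ell_\sigma$, where the $\ell_\sigma$
are integral linear forms indexed by the maximal cones and
$\sigma=\{y\colon\varphi(y)=\ell_\sigma(y)\}$.
\end{enumerate}
\end{defn}

In the language of \cite{BR}, the vectors $w_v$ generate an embedded simplicial
toric complex whose fan is regular. We write $\varphi(g)$ for
$\varphi(\bar g)$. By (b),
\begin{equation}\label{convex}
\varphi(g_1+\dots+g_k)\le\varphi(g_1)+\dots+\varphi(g_k),
\end{equation}
with equality if and only if $g_1,\dots,g_k$ lie in a common cone.

Every $g\in G$ has unique {\em coordinates} $g_v\ge0$ such that
$\bar g=\sum_v g_vw_v$ and $\supp(g)=\{v\colon g_v>0\}$ spans a cone.
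Coordinates are additive on elements of a common cone. We put
$$\tau(g)=\{v\in V\colon g_v\ge1\}.$$
We call $g$ {\em integral} if $g\in\Z^d$ and all $g_v$ are integers. We call $b$
a {\em root} if $b_v<2$ for all $v$, and the {\em cell} of $b$ is
$$C(b)=b+\sum_{v\in\tau(b)}\N w_v.$$
There are finitely many roots, and their cells partition $G$. Indeed, the root
of the cell containing $g$ is $g-\sum_v\max(\lfloor g_v\rfloor-1,0)\,w_v$.

\begin{defn}
Two elements of $G$ form a {\em tight pair} if they lie in a common cone and
either both are integral, or they can be named $g,g'$ so that $g'$ is integral
and $\supp(g')\subseteq\tau(g)$.
\end{defn}

\begin{prop}\label{weight}
Let $\delta(g)=0$ if $g$ is integral and $\delta(g)=2d+1-\#\tau(g)$ otherwise.
Put $\omega=(2d+2)\varphi+\delta$. Then
$$\omega(g+g')\le\omega(g)+\omega(g'),$$
with equality if and only if $g,g'$ is a tight pair.
\end{prop}
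\begin{proof}
The non-zero values of $\delta$ lie between $d+1$ and $2d+1$. If $g$ and $g'$ do
not lie in a common cone, then the two sides of \eqref{convex} differ by at
least $1$, and the inequality for $\omega$ is strict.

Suppose that they lie in a common cone, so that only $\delta$ matters. If
neither is integral, then $\delta(g)+\delta(g')\ge2d+2>\delta(g+g')$. If both
are integral, then all three values are zero. If $g'$ is integral and $g$ is
not, then $g+g'$ is not integral and $\tau(g+g')=\tau(g)\cup\supp(g')$. Hence
$\delta(g+g')\le\delta(g)$, with equality exactly when
$\supp(g')\subseteq\tau(g)$.
\end{proof}

\begin{defn}
A subset of $G$ is {\em semilinear} if it is a finite Boolean combination of
cosets of subgroups of finite index and of sets $\{g\colon\ell(g)\ge k\}$, where
$\ell\colon G\to\Z$ is a homomorphism and $k\in\Z$. A scaled fan is
{\em adapted} to $Q\subseteq G$ if
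$$g\in Q\iff g+w_v\in Q\qquad\text{for all }g\in G\text{ and }v\in\tau(g).$$
\end{defn}

In this case $Q$ is a union of cells. The property is preserved when the $w_v$
are replaced by positive integer multiples.

\begin{lem}\label{adapt}
\begin{enumerate}
\item[(i)] If the elements of $F\subset G$ have linearly independent images in
$\R^d$, then $a+\N F$ is semilinear for every $a\in G$.
\item[(ii)] Given finitely many semilinear sets, there is a scaled fan adapted
to all of them. We may also require that finitely many given rational cones are
unions of cones of $\Sigma$, and that all $w_v$ lie in a given subgroup of
finite index.
\end{enumerate}
\end{lem}
\begin{proof}
(i): Choose $F'\subset G$ such that $F\cup F'$ maps to a basis of $\R^d$. Then
$G'=\Z F+\Z F'$ has finite index. The set $a+\N F$ consists of those $g\in a+G'$
for which the coefficients of $\bar g-\bar a$ are non-negative on $F$ and zero
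on $F'$.

(ii): Consider the forms $\ell$ occurring in the given sets, forms that cut out
the given cones, and the coordinate forms. Their hyperplanes define a complete
fan, on which $\sum|\ell|$ is strictly convex. It has a simplicial refinement
$\Sigma$ admitting a function $\varphi$ as in (b)
\cite[Proposition 11.1.7]{CLS}. Choose the $w_v$ in all the subgroups that
occur, and so long that $|\ell(w_v)|>|k|$ for every occurring pair $(\ell,k)$
with $\ell(w_v)\ne0$.

Let $v\in\tau(g)$. Adding $w_v$ to $g$ does not change membership in any of the
cosets, nor the value of $\ell$ if $\ell(w_v)=0$. If $\ell(w_v)>0$, then
$\ell\ge0$ on the cone spanned by $\supp(g)$. So both $\ell(g)$ and
$\ell(g+w_v)$ are at least $\ell(w_v)>k$. If $\ell(w_v)<0$, both are less than
$k$ for the same reason.
\end{proof}

\section{Multiplicity-free algebras}\label{free}
In this section and the next, $h$ is the indicator function of a set
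$E\subseteq G$. We may assume that $A\subseteq E$, so that
$S_A=K[x_a\colon a\in A]$.

Let $J\subset S_A$ be a monomial ideal in $H^h_{S_A}$, and let $N\ge1$ bound the
exponents in its minimal generators. Sort the standard monomials by the set
$F\subseteq A$ of variables with exponent at least $N$, and by the exponents of
the other variables. This gives finitely many {\em classes}. Each class consists
of the products of one monomial with all monomials in the variables $x_a$,
$a\in F$. In particular the monomials in these variables are standard, so they
have distinct degrees. Therefore the images of the elements of $F$ in $\R^d$ are
linearly independent, and the degrees occurring in the class form a semilinear
set $g_0+\N F$.

Let $\Qc(h,A)$ be the collection of all these sets, for all $J$. It is finite by
(F1). We fix a scaled fan $\Sigma$ adapted to its members, take $\omega$ from
Proposition \ref{weight}, and put
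$$B=\{w_v\colon w_v\in E\}\cup\{b\in E\colon b\text{ is a non-integral root}\}.$$

\begin{prop}\label{units}
\begin{enumerate}
\item[(i)] The set $E$ is a union of cells. If $g\in E$ and $g'$ is integral
with $\supp(g')\subseteq\tau(g)$, then $g'\in E$.
\item[(ii)] Every $R\in\Ac(h,A)$ has a homogeneous basis $(e_g)_{g\in E}$ with
$e_0=1$ such that $e_ge_{g'}=e_{g+g'}$ for every tight pair with
$g,g',g+g'\in E$.
\end{enumerate}
\end{prop}
\begin{proof}
The set $E$ is a union of members of $\Qc(h,A)$, and hence of cells. Write
$R=S_A/I$, let $J$ be the initial ideal of $I$ for some term order, and let
$e_g$ be the standard monomial of degree $g$.

Let $g\in E$, and let $g_0+\N F$ be the set of degrees of the class of $e_g$.
For $v\in\tau(g)$ we have $g+nw_v\in g_0+\N F$ for all $n\ge0$, because $\Sigma$
is adapted. As $F$ is independent, this forces $w_v\in\N F$. Thus every integral
$g'$ with $\supp(g')\subseteq\tau(g)$ is the degree of a monomial in the
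variables $x_a$, $a\in F$. This monomial is standard, so $g'\in E$ and the
monomial is $e_{g'}$. This proves (i). Moreover $e_ge_{g'}$ belongs to the class
of $e_g$, so it is standard and equals $e_{g+g'}$.

It remains to consider integral elements $g,g'$ of a common cone with
$g+g'\in E$. We apply the previous paragraph to $g+g'$. It shows that $e_g$ and
$e_{g'}$ are monomials in the variables of one set $F$, so their product is
standard.
\end{proof}

By Proposition \ref{weight}, the rule $\omega(e_g)=\omega(g)$ makes $(e_g)$ a
weighted basis. By Proposition \ref{units}, the product in $\gr R$ is
$$
e_g\,e_{g'}=
\begin{cases}
e_{g+g'}&\text{if $g,g'$ is tight and $g+g'\in E$,}\\
0&\text{otherwise.}
\end{cases}
$$
This algebra does not depend on $R$. We denote it by $R_\Sigma$.

\begin{thm}\label{universal}
We have $R_\Sigma=K[x_b\colon b\in B]/L$ for a monomial ideal $L$. For every
$R\in\Ac(h,A)$, any non-zero elements of the spaces $R_b$, $b\in B$, generate
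$R$, and their ideal of relations $I$ satisfies $\ini_\omega(I)=L$.
\end{thm}
\begin{proof}
We claim that every $g\in E$ is the degree of exactly one monomial in the $e_b$,
$b\in B$, that is non-zero in $R_\Sigma$. Any two factors of a non-zero monomial
have degrees forming a tight pair, so at most one factor has non-integral
degree. If there is no such factor, then $g$ is integral and the monomial is
$\prod_v e_{w_v}^{g_v}$. If there is one, say $e_b$, then the other factors are
of the form $e_{w_v}$ with $v\in\tau(b)$. In this case $g$ is non-integral and
lies in $C(b)$, which determines $b$ and the exponents. Conversely, by
Proposition \ref{units} (i) these monomials exist and are non-zero for every
$g\in E$.

This proves the claim and the first assertion. The second assertion follows from
Lemma \ref{basis}, since rescaling the variables fixes the monomial ideal $L$.
\end{proof}

We write $x^{u(g)}$ for the standard monomial of $L$ of degree $g\in E$.

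\begin{ex}
Let $G=\Z$, $A=\{1,2\}$ and $E=\N$. The monomial ideals are $(x_2)$ and
$(x_1^2)$. Their standard monomials can be divided into classes with degree sets
$\N$, $2\N$ and $1+2\N$, and the vectors $w_\pm=\pm2$ are adapted to these sets.
Then $B=\{1,2,3\}$, and $\delta$ takes the values $3,0,2$ on $B$. The common
initial ideal is $L=(x_1^2,x_1x_2,x_1x_3,x_3^2)$.
\end{ex}

\section{The infinite toric Hilbert scheme}\label{infinite}
Let $K=\C$. Take variables $x_{g,i}$ of degree $g$ for all
$g\in E\setminus\{0\}$ and $i\in\N$. For a finite set $Y$ of these variables,
let $H_Y$ be the compact space of complex points of $H^h_{\C[Y]}$. For
$Y\subseteq Y'$, setting the new variables equal to zero gives a closed
embedding $H_Y\subseteq H_{Y'}$. We define
$$H^h_\infty=\bigcup_Y H_Y$$
with the colimit topology. Every compact subset lies in some $H_Y$. The spaces
$(\C[Y]/I)_g$, $g\in E$, form the {\em tautological line bundles}, and these are
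compatible with the embeddings.

\begin{defn}\label{lambda}
Let $\Lambda$ be the group of functions $f\colon E\to\Z$ of the form
$f(g)=\psi(\bar g)+\beta(g)$, where
\begin{enumerate}
\item[(a)] $\psi\colon\R^d\to\R$ is linear on each cone of some complete
rational fan,
\item[(b)] $\beta\colon G\to\R$ takes finitely many values, each on a semilinear
set, and vanishes on a subgroup of finite index.
\end{enumerate}
\end{defn}

A {\em family} over a finite CW-complex $Z$ consists of complex line bundles
$\Lc_g$ for $g\in E$, with $\Lc_0=Z\times\C$, and of continuous bundle maps
$\mu_{g,g'}\colon\Lc_g\otimes\Lc_{g'}\to\Lc_{g+g'}$, where $\Lc_g=0$ for
$g\notin E$. We require that there is a finite set $A\subseteq E\setminus\{0\}$
such that every fiber is an algebra in $\Ac(h,A)$ with unit $1\in\C$. The set
$A$ may depend on the family.

\begin{lem}\label{classify}
A family over $Z$ determines a homotopy class of maps $Z\to H^h_\infty$, under
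which the tautological bundles pull back to the $\Lc_g$. This construction is
compatible with pullback and yields every homotopy class.
\end{lem}
\begin{proof}
As $Z$ is compact, there is a finite system $s$ of sections of the bundles
$\Lc_g$, $g\ne0$, that generates every fiber as an algebra. Assign distinct
variables of the right degrees to these sections. The kernel of
$\C[Y]_g\to\Lc_{g,z}$ depends continuously on $z$, so by (F2) we obtain a
continuous map $Z\to H_Y$.

If a second system $s'$ uses a disjoint set of variables, then
$((1-t)s,\,ts')$ gives a homotopy between the two maps. Two arbitrary systems
can be compared with a third one. Conversely, a map $Z\to H_Y$ comes from the
pullback of the tautological bundles, with the variables as sections.
\end{proof}

Given line bundles $(\Lc_b)_{b\in B}$ on $Z$, the quotient of
$\Sym(\bigoplus_b\Lc_b)$ by the summands belonging to the monomials of $L$ is a
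family. We call it the {\em twist} of $R_\Sigma$ by these bundles. Its component
of degree $g$ is $\bigotimes_b\Lc_b^{\otimes u_b(g)}$.

\begin{prop}\label{contract}
Let $(\Lc_g)$ be a family with fibers in $\Ac(h,A)$, and let $\Sigma$ be adapted
to $\Qc(h,A)$. Then this family and the twist of $R_\Sigma$ by
$(\Lc_b)_{b\in B}$ determine the same homotopy class.
\end{prop}
\begin{proof}
Pull the bundles back to $Z\times[0,1]$ and give them the products
$$t^{\,\omega(g)+\omega(g')-\omega(g+g')}\,\mu_{g,g'},\qquad t\in[0,1],$$
where $0^0=1$. They are continuous by Proposition \ref{weight}. If $R$ is the
original fiber at $z$, then the fiber at $(z,t)$ is isomorphic to $R$ for
$t\ne0$ and is $\gr R$ for $t=0$. By Theorem \ref{universal} all fibers lie in
$\Ac(h,B)$, so this is a family. At $t=0$ the multiplication map from
$\Sym(\bigoplus_{b\in B}\Lc_b)$ is surjective with kernel $L$ in every fiber.
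Hence the restriction to $t=0$ is the twist.
\end{proof}

\begin{proof}[Proof of Theorem \ref{homotopy}]
For large $m$, the bundles $(\Lc_b)_{b\in B}$ are pulled back from the product
$P=(\C\mathbb{P}^m)^B$, and so is the twist. By Lemma \ref{classify} and
Proposition \ref{contract}, every map $Z\to H^h_\infty$ therefore factors up to
homotopy through such a product. The space $P$ is connected and has $\pi_i(P)=0$
for $i=1$ and for $3\le i\le2m$. Taking $Z=S^i$ proves the first assertion.

For $\alpha\in\pi_2(H^h_\infty)$, let $f_\alpha(g)$ be the degree on $\alpha$ of
the tautological bundle of degree $g$. The map $\alpha\mapsto f_\alpha$ is a
homomorphism. If $f_\alpha=0$, then the bundles $\Lc_b$ on $S^2$ are trivial, so
the twist is a constant family and $\alpha=0$.

Line bundles of all degrees exist on $S^2$. So by Proposition \ref{contract} the
image consists of the functions $f(g)=\sum_{b\in B}u_b(g)n_b$ with $n_b\in\Z$,
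for all choices of $A$ and of an adapted $\Sigma$. For a given $\Sigma$, these
are exactly the functions $f\colon E\to\Z$ with
\begin{equation}\label{additive}
f(g+g')=f(g)+f(g')\quad\text{for all tight pairs with }g,g',g+g'\in E.
\end{equation}

Suppose that $f$ satisfies \eqref{additive}. Let $\psi$ be linear on the cones
of $\Sigma$, with $\psi(w_v)=f(w_v)$ if $w_v\in E$ and $\psi(w_v)=0$ otherwise.
Put $\beta=f-\psi$ on $E$ and $\beta=0$ outside $E$. By \eqref{additive} and
Proposition \ref{units} (i), the function $\beta$ is constant on each cell and
vanishes on the integral elements. The cells are semilinear, and the integral
elements contain $nG$ for some $n>0$. Hence $f\in\Lambda$.

Conversely, let $f=\psi+\beta\in\Lambda$. By Lemma \ref{adapt} we can choose
$\Sigma$ adapted to $\Qc(h,A)$ and to the level sets of $\beta$, such that
$\psi$ is linear on its cones and the $w_v$ lie in a subgroup on which $\beta$
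vanishes. Then $\psi$ is additive on tight pairs. So is $\beta$: for two
integral elements all three values are zero, and in the other case
$\beta(g')=0$ and $\beta(g+g')=\beta(g)$. Thus $f$ satisfies \eqref{additive}.
\end{proof}

\begin{cor}
For every finite set $Y$ there is a finite set $Y'\supseteq Y$ such that the
inclusion $H_Y\to H_{Y'}$ factors up to homotopy through a product of projective
spaces. In particular it kills all loops and all homology of odd degree.
\end{cor}
\begin{proof}
The space $H_Y$ has a finite triangulation, so the first paragraph of the
preceding proof applies to $Z=H_Y$. The images of $P$ and of the homotopy are
compact, and hence lie in some $H_{Y'}$.
\end{proof}

\section{Arbitrary Hilbert functions}\label{general}
In this section $K$ is infinite and $h$ is arbitrary. The weight can no longer
depend on the degree alone. We first pass to a suitable initial ideal and then
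define a weight on its standard monomials.

\begin{prop}\label{gin}
There are a scaled fan $\Sigma$, a polynomial ring $S$ and a term order $\prec$
on $S$ with the following properties. The variables of $S$ are $y_{v,i}$ of
degree $w_v$, for $v\in V$ and $1\le i\le n_v=h(w_v)$, and further variables
$z_1,\dots,z_p$. Every $R\in\Ac(h,A)$ has a presentation $R=S/I$ such that
$J=\ini_\prec(I)$ satisfies:
\begin{enumerate}
\item[(i)] the degrees of the variables dividing a standard monomial lie in a
common cone,
\item[(ii)] $J$ contains a power of each $z_j$,
\item[(iii)] if $m$ is a monomial not divisible by $y_{v,i}$ and
$my_{v,i}^e\in J$, then $my_{v,j}^e\in J$ for all $j>i$.
\end{enumerate}
\end{prop}
\begin{proof}
Choose $\Sigma$ such that the cone generated by any subset of $A$ is a union of
cones of $\Sigma$. Let $n$ be the number of variables of $S_A$, and let
$\pi\colon\R^n\to\R^d$ be the linear map given by their degrees. For
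$\sigma\in\Sigma$ put
$$C_\sigma=\{u\in\R^n_{\ge0}\colon\pi(u)\in\sigma\}.$$
We claim that $\pi$ maps every extreme ray of $C_\sigma$ onto a ray of $\sigma$.
Let $0\ne u\in C_\sigma$. Then $\pi(u)\ne0$ by positivity. Suppose that $\pi(u)$
lies in the relative interior of a face $\sigma'$ of dimension at least $2$. By
the choice of $\Sigma$, this face is contained in the cone generated by the
degrees of the variables in $\supp(u)$. So there is $u'\ge0$ with
$\supp(u')\subseteq\supp(u)$ such that $\pi(u')$ spans a ray of $\sigma'$. Then
$u'$ is not proportional to $u$, and $u\pm\varepsilon u'\in C_\sigma$ for small
$\varepsilon$. Hence $u$ is not extreme, as claimed.

After replacing the $w_v$ by multiples, we may therefore assume that every
extreme ray of every $C_\sigma$ contains a vector $u\in\N^n$ with $\deg x^u=w_v$
for a ray $v$ of $\sigma$. The algebra $R_\sigma=\bigoplus_{\bar g\in\sigma}R_g$
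is spanned by the images of the monomials $x^u$ with $u\in C_\sigma$. It follows
that $R_\sigma$ is integral over the subalgebra generated by the spaces
$R_{w_v}$ with $v\subseteq\sigma$.

By Gordan's lemma the monoids $C_\sigma\cap\N^n$ are finitely generated. For
every degree $b$ of one of their generators, other than the $w_v$, we take
$h(b)$ variables $z_j$ of degree $b$. This defines $S$. We map the variables of
each degree to a basis of the corresponding component of $R$. Then $R_\sigma$ is
generated by the variables with degrees in $\sigma$. In particular $R=S/I$ for
some $I$.

Give each variable the weight $\varphi(\deg)$. The order $\prec$ compares
monomials first by $|\deg|$, then by this weight, then by the total degree in
the $z_j$, and finally lexicographically with
$y_{v,1}\prec y_{v,2}\prec\cdots$.

Let $m$ be a monomial of degree $g$ whose variables do not have degrees in a
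common cone. By \eqref{convex} its weight exceeds $\varphi(g)$. If $g$ lies in
$\sigma$, then $m$ is congruent modulo $I$ to a polynomial of degree $g$ in
variables with degrees in $\sigma$, and all terms of this polynomial have weight
$\varphi(g)$. This proves (i). If $\deg z_j$ lies in $\sigma$, then $z_j$
satisfies a homogeneous integral equation over the $y_{v,i}$ with
$v\subseteq\sigma$. All its terms have the same weight, so its initial term is a
power of $z_j$. This proves (ii).

These two properties hold for every choice of bases. So they hold for all ideals
$\gamma I$ with $\gamma\in\Gc=\prod_v\mathrm{GL}_{n_v}(K)\times(K^*)^p$. We show
that (iii) holds for general $\gamma$, following \cite[Section 15.9]{EI}.

Fix $g$ and put $t=\dim I_g$. Order the wedges $m_1\wedge\dots\wedge m_t$ of
monomials $m_1\succ\dots\succ m_t$ of degree $g$ lexicographically. The largest
wedge occurring in $\bigwedge^t(\gamma I)_g$ is formed by the monomials of
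$\ini_\prec(\gamma I)_g$. Let $J_g$ be spanned by the monomials of the largest
wedge that occurs for any $\gamma$. Then $\ini_\prec(\gamma I)_g=J_g$ on a
non-empty open subset of $\Gc$. Finitely many such subsets always meet, so
$J=\bigoplus_gJ_g$ is an ideal. It is finitely generated, so
$J\subseteq\ini_\prec(\gamma I)$ for some $\gamma$, and equality holds since the
Hilbert functions agree. We replace $I$ by $\gamma I$.

Let $\eta\in\Gc$ be the substitution $y_{v,i}\mapsto y_{v,i}+y_{v,j}$ with
$j>i$. It sends each monomial to itself plus larger monomials. If
$\eta J_g\ne J_g$, then a wedge larger than that of $J_g$ occurs in
$\bigwedge^t\eta J_g$. By (F3) and (F4), the space $J_g$ is a limit of spaces
$\rho I_g$ with $\rho\in\Gc$ diagonal. So this larger wedge also occurs in
$\bigwedge^t(\eta\rho I)_g$ for some $\rho$, which is impossible. Thus
$\eta J=J$. In the situation of (iii) we get $m(y_{v,i}+y_{v,j})^e\in J$, and
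(iii) follows because $J$ is a monomial ideal.
\end{proof}

By (F1) only finitely many ideals $J$ arise, and by (ii) each has only finitely
many standard monomials in the $z_j$ alone. Choose $N\ge1$ that bounds, for all
these $J$, the exponents in the minimal generators and the coordinates of the
degrees of the standard monomials in the $z_j$. The first bound gives:
\begin{equation}\label{saturate}
\text{if $m$ is standard and $y_{v,i}^N$ divides $m$, then $my_{v,i}^e$ is
standard for all $e$.}
\end{equation}
Put $Y_{v,i}=y_{v,i}^N$. {\em From now on we replace $w_v$ by $Nw_v$}, so that
$\deg Y_{v,i}=w_v$, and coordinates refer to the new vectors. Put
$M=2+\max_vn_v$.

Fix $R=S/I$ and $J$ as in Proposition \ref{gin}. Let $m$ be a standard monomial
of degree $g$, and let $q_{v,i}(m)$ be the largest $q$ such that $Y_{v,i}^q$
divides $m$. The {\em $v$-list} of $m$ is the sequence $i_1\le i_2\le\cdots$
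that contains each index $i$ exactly $q_{v,i}(m)$ times. Let $q_v$ be its
length. By \ref{gin} (i), coordinates are additive on the factors of $m$, and
therefore
$$g_v\le q_v+n_v+1\le q_v+M-1.$$
If $g_v\ge M$, we put $\varepsilon_v=\lfloor g_v\rfloor-M$. The list then has at
least $\varepsilon_v+1$ entries, and we define $\kappa_v(m)=i_{\varepsilon_v+1}$.
If $g_v<M$, we put $\varepsilon_v=0$ and $\kappa_v(m)=0$.

We obtain $\core(m)$ by dividing $m$, for every $v$, by the $Y_{v,i}$ given by
the first $\varepsilon_v$ entries of the $v$-list. Monomials of this form are
called {\em cores}. Their degrees have all coordinates less than $M+1$, so there
are only finitely many. Finally we put
$$s(m)=\sum_{v,i}i\cdot q_{v,i}(\core(m)),\qquad
P_\kappa=K[Y_{v,i}\colon v\in V,\ i\le\kappa_v]\quad\text{for }\kappa\in\N^V.$$

\begin{lem}\label{cores}
Let $m$ be a standard monomial.
\begin{enumerate}
\item[(i)] If $i\le\kappa_v(m)$, then $mY_{v,i}$ is standard and has the same
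core and the same vector $\kappa$ as $m$.
\item[(ii)] If $i>\kappa_v(m)$ and $mY_{v,i}$ is standard, then
$s(mY_{v,i})>s(m)$.
\item[(iii)] The standard monomials with core $r$ are the monomials of
$rP_{\kappa(r)}$.
\end{enumerate}
\end{lem}
\begin{proof}
(i): Put $k=\kappa_v(m)$, so that $Y_{v,k}$ divides $m$. If $i=k$, then
$mY_{v,i}$ is standard by \eqref{saturate}. If $i<k$, write
$mY_{v,i}=m'y_{v,i}^e$ with $m'$ not divisible by $y_{v,i}$. Then $m'$ divides
$m$ and is divisible by $Y_{v,k}$. So $m'y_{v,k}^e$ is standard by
\eqref{saturate}, and $mY_{v,i}$ is standard by \ref{gin} (iii).

Multiplication by $Y_{v,i}$ raises $\varepsilon_v$ by one and leaves the other
coordinates and lists unchanged. The new entry $i$ can be placed in front of the
entry $i_{\varepsilon_v+1}$. So the core and $\kappa$ do not change.

(ii): If $\kappa_v(m)=0$, then $\varepsilon_v$ remains zero and the core is
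multiplied by $Y_{v,i}$. Otherwise $\varepsilon_v$ rises by one and the new
entry comes after $i_{\varepsilon_v+1}$, so the core is multiplied by
$Y_{v,i}/Y_{v,\kappa_v(m)}$. In both cases $s$ grows by $i-\kappa_v(m)>0$.

(iii): If $\varepsilon_v\ge1$, then division by $Y_{v,i_1}$ lowers
$\varepsilon_v$ by one and preserves the core and $\kappa$. Moreover
$i_1\le\kappa_v(m)$. By induction, $r=\core(m)$ is its own core and
$m\in rP_{\kappa(r)}$. The converse follows from (i).
\end{proof}

Call a standard monomial {\em pure} if it is a monomial in the $Y_{v,i}$. Let
$\nu(g,\kappa)$ be the number of cores $r$ of degree $g$ with $\kappa(r)=\kappa$,
and let $\nu'(g,\kappa)$ count those that are not pure.

\begin{prop}\label{count}
The numbers $\nu(g,\kappa)$ and $\nu'(g,\kappa)$ and the set of pure monomials
are the same for all $R\in\Ac(h,A)$.
\end{prop}
\begin{proof}
Let $g$ have all coordinates less than $M+1$, and put $T=\{v\colon g_v\ge M\}$.
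Every core $r$ of degree $g$ has $\supp\kappa(r)=T$. For $k\in\N^T$, a standard
monomial of degree $g+\sum_{v\in T}k_vw_v$ has $\varepsilon_v=k_v$ on $T$ and
$\varepsilon_v=0$ elsewhere, so its core has degree $g$. Lemma \ref{cores} (iii)
now gives
$$
h\Big(g+\sum_{v\in T}k_vw_v\Big)=
\sum_{\supp\kappa=T}\nu(g,\kappa)\prod_{v\in T}\binom{k_v+\kappa_v-1}{\kappa_v-1}.
$$
The products on the right are linearly independent polynomials in $k$. Hence $h$
determines $\nu$, and with it the set $D$ of all $\kappa$ such that
$\nu(g,\kappa)>0$ for some $g$.

We claim that the pure monomials are exactly the monomials of the rings
$P_\kappa$ with $\kappa\in D$. The latter divide standard monomials by
Lemma \ref{cores} (iii), so they are pure. Conversely let $m$ be pure. Let
$\kappa_v$ be the last entry of its $v$-list, or $0$ if this list is empty. By
\eqref{saturate} the monomial $r=\prod_{\kappa_v>0}Y_{v,\kappa_v}^M$ is
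standard. It is a core with $\kappa(r)=\kappa$. So $\kappa\in D$, and
$m\in P_\kappa$.

Thus the set of pure monomials does not depend on $R$. The degree, the core and
the vector $\kappa$ of a monomial are computed from its exponents alone. Hence
$\nu-\nu'$ does not depend on $R$ either.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $s_0$ be the maximum of $s$. Put $\delta(m)=0$ if $m$ is pure and
$\delta(m)=2s_0+1-s(m)$ otherwise. With $\lambda$ as in (F4), define
$$\omega(m)=(2s_0+2)\lambda(m)+\delta(m).$$
We check that the standard monomials form a weighted basis of $R$, and we
compute $\gr R$. Let $m$ and $m'$ be standard.

If $mm'\in J$, then by (F4) the product is a linear combination of standard
monomials of weight less than $\omega(m)+\omega(m')$. So it vanishes in $\gr R$.

Suppose that $mm'$ is standard. If both factors are pure, then $\omega$ is
additive on them. If neither is pure, then
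$\delta(m)+\delta(m')\ge2s_0+2>\delta(mm')$. If $m'$ is pure and $m$ is not,
then $mm'$ is not pure. We multiply $m$ by the factors $Y_{v,i}$ of $m'$ one at
a time. Lemma \ref{cores} shows that $\delta(mm')\le\delta(m)$, with equality if
and only if $m'\in P_{\kappa(m)}$.

Let $S^*$ be the polynomial ring on those $Y_{v,i}$ that are standard and on
variables $X_{g,\kappa,j}$ of degree $g$, for $1\le j\le\nu'(g,\kappa)$. Let $L$
be generated by
\begin{enumerate}
\item[(a)] the monomials in the $Y_{v,i}$ that are not pure,
\item[(b)] all monomials of degree two in the variables $X_{g,\kappa,j}$,
\item[(c)] the monomials $X_{g,\kappa,j}Y_{v,i}$ with $i>\kappa_v$.
\end{enumerate}
By Proposition \ref{count}, neither $S^*$ nor $L$ depends on $R$.

Send the $X_{g,\kappa,j}$ to the corresponding non-pure cores. By the
computation above, $L$ maps to zero in $\gr R$. By the same computation and
Lemma \ref{cores} (iii), the standard monomials of $L$ map bijectively onto the
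basis of $\gr R$. Hence $\gr R=S^*/L$, and Lemma \ref{basis} completes the
proof.
\end{proof}

\begin{cor}\label{stable}
Let $K$ be algebraically closed and let $S$ be any positively graded polynomial
ring. For every $h$ one can adjoin finitely many variables to $S$, obtaining
$S'$, such that $H^h_S$ lies in one connected component of $H^h_{S'}$. More
precisely, all closed points of $H^h_S$ are joined to one monomial ideal by
chains of three affine lines.
\end{cor}
\begin{proof}
Let $A$ be the set of degrees of the variables of $S$, and put
$S'=S\otimes S^*$. A closed point of $H^h_S$ is an algebra $R\in\Ac(h,A)$ with a
system of generators $x$. Let $b$ be the system of generators from
Theorem \ref{main}. The systems $(x,tb)$ and $(tx,b)$ define two morphisms
$\mathbb{A}^1\to H^h_{S'}$, which lead from $(x,0)$ to $(0,b)$. By (F3) a third
one leads to the ideal generated by $L$ and the variables of $S$.
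\end{proof}

\section{Veronese subrings}\label{veronese}
We now assume that $|a|=1$ for all $a\in A$. The Veronese subring $R^{(c)}$ is
the sum of the $R_g$ with $|g|$ divisible by $c$. It is a quotient of the
polynomial ring $S_c$ with $h(g)$ variables of degree $g$ for each $g$ with
$|g|=c$. Recall that a finitely generated $\N$-graded algebra has a number $c_0$
such that, for all positive multiples $c$ of $c_0$, its $c$-th Veronese subring
is generated by the component of degree $c$ over the component of degree $0$
\cite[Chapter III, \S1.3]{BO}.

\begin{thm}\label{ver}
Assume that $K$ is infinite or that $h\le1$. There is $c_0$ such that for every
positive multiple $c$ of $c_0$ there is a monomial ideal $L_c\subset S_c$ with
the following property. For every $R\in\Ac(h,A)$ we have $R^{(c)}\cong S_c/I$,
where $I$ has the initial ideal $L_c$ for some term order. If $h\le1$, then one
term order works for all $R$ and all graded presentations of $R^{(c)}$ by $S_c$.
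\end{thm}
\begin{proof}
In Theorem \ref{universal} and in the proof of Theorem \ref{main} we gave every
$R$ a weighted basis such that $\gr R$ is a fixed algebra $R^*$ with a fixed
basis. Choose $c_0$ for $R^*$ as above. The weighted basis restricts to
$R^{(c)}$, with associated graded algebra $(R^*)^{(c)}$.

Let $I^*\subset S_c$ be the ideal of relations among the basis elements of $R^*$
with $|g|=c$. By Lemma \ref{basis} we have $R^{(c)}=S_c/I$ with
$\ini_\omega(I)=I^*$. Fix a term order $\prec'$ and put
$L_c=\ini_{\prec'}(I^*)$. This is the initial ideal of $I$ for the order that
compares by $|\deg|$, then by $\omega$, and then by $\prec'$.

If $h\le1$, then $\omega$ does not depend on $R$. In this case two graded
presentations differ by a rescaling of the variables, which fixes $L_c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{toric}]
The toric ring $K[\N A]$ is $A$-graded, and its $c$-th Veronese subring has the
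defining ideal $I_{cA}$. Apply Theorem \ref{ver}, followed by (F4) and (F3).
\end{proof}

\begin{rem}
The limit in Theorem \ref{toric} can be chosen to be supported on an edgewise
subdivision. Take $\Sigma$ such that $\cone(A)$ is a union of cones, and let
$\Delta$ be the simplicial complex formed by these cones. Scale the $w_v$ in
$\cone(A)$ so that they lie in $\N A$ and have the same last coordinate $k$, and
let $c=rk$. The reduction of $R_\Sigma^{(c)}$ is then $K[\Delta]^{(r)}$. By
\cite[Section 6]{BR}, the ideal of this ring has the Stanley--Reisner ideal of
$\esd_r(\Delta)$ as an initial ideal. Since
$\rad\ini_{\prec'}(I^*)=\rad\ini_{\prec'}(\rad I^*)$, a suitable choice of
$\prec'$ gives $S_c/\rad(L_c)\cong K[\esd_r(\Delta)]$.
\end{rem}

The next corollary is an equivariant form of Hartshorne's theorem.

\begin{cor}\label{equivariant}
Let $K$ be algebraically closed. Let $\Gamma$ be a diagonalizable group or, in
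characteristic zero, a connected reductive group. Let $X$ and $X'$ be projective
$\Gamma$-schemes with linearized ample line bundles $\Lc$ and $\Lc'$, such that
the $\Gamma$-modules $H^0(X,\Lc^k)$ and $H^0(X',\Lc'^k)$ are isomorphic for all
large $k$. Then for some $c$ the bundles $\Lc^c$ and $\Lc'^c$ embed $X$ and $X'$
equivariantly in one projective space, and the two subschemes lie in the same
connected component of the $\Gamma$-fixed locus of its Hilbert scheme.
\end{cor}
\begin{proof}
After replacing the bundles by powers, the algebras
$R=K\oplus\bigoplus_{k\ge1}H^0(X,\Lc^k)$ and $R'$ are generated in degree one
and are isomorphic as graded $\Gamma$-modules. If $\Gamma$ is diagonalizable,
they are graded by the sum of $\Z$ and the character group, and we apply
Theorem \ref{ver}.

Let $\Gamma$ be connected reductive, with a maximal torus $T$ and opposite
maximal unipotent subgroups $U$ and $U^-$. We use the horospherical contraction
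\cite{PO}, \cite[Chapter 3]{GR}. The algebra $R^U$ is finitely generated. There
is a finitely generated flat family of graded $\Gamma$-algebras over
$\mathbb{A}^1$ that joins $R$ to $\Phi(R^U)$, where
$\Phi(C)=(C\otimes K[\Gamma/U^-])^T$. The functor $\Phi$ tensors each component
of dominant weight with the corresponding simple module. It preserves flatness
over $K[t]$ and finite generation.

The algebras $R^U$ and $R'^U$ are positively graded by weight and degree, and
they have the same Hilbert function. By Theorem \ref{main} they have a common
Gr\"obner degeneration. Applying $\Phi$, we obtain a chain of four finitely
generated flat families of graded $\Gamma$-algebras over $\mathbb{A}^1$ from $R$
to $R'$.

Choose $c$ such that the $c$-th Veronese subrings of all four families are
generated by their components of degree $c$. Each of these components is
isomorphic to $R_c\otimes K[t]$, because its multiplicity spaces are free. So
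the families define four affine lines in the fixed locus. Their ends match up to
the action of $\mathrm{Aut}_\Gamma(R_c)$, and this group is connected.
\end{proof}

\begin{rem}
Santos' configuration of $50$ points \cite{SA} shows that Theorem \ref{toric}
fails for $c=1$. One also cannot expect $I$ to lie on the coherent component
itself. Let $K$ be algebraically closed and let $\Delta$ be a non-regular
unimodular triangulation of $A$. Then $K[\Delta]$ is $A$-graded
\cite[Chapter 10]{ST}, and the irreducible components of every Veronese subring
correspond to the maximal cones of $\Delta$. But a point of the coherent
component is a rescaled initial ideal of $I_{cA}$, so its components form a
regular subdivision.

We do not claim that $H_{cA}$ is connected, since it may contain new points that
are not Veronese subrings. Our number $c_0$ depends on $A$, and we do not know
whether it can be bounded in terms of the dimension. For Hilbert functions with
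values greater than $1$ we have proved stable connectedness only. The higher
homotopy groups are not determined here, because the general coordinates of
Proposition \ref{gin} need not exist continuously in a family.
\end{rem}

\end{document}
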